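# Wall Deformations of Brane Brick Models and Their Toric Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relevant deformations connecting $2d$ $(0,2)$ theories for toric Calabi-Yau 4-folds have so far been found one example at a time. We give a general theory for consistent brane brick models. Every relevant deformation of fixed charge that preserves the mesonic branch is a combination of *wall deformations*, which are attached to edges of the toric diagram and given by an explicit rule. For the edge mutations that preserve the volume of the toric diagram, we solve the deformed theory exactly and find a necessary and sufficient condition for its limit to be a toric phase of the mutated geometry. The proof covers every toric phase in every dimension $n\ge3$. Two integers then decide whether the deformation is relevant and whether the Sasaki-Einstein volume grows. We also prove that the number of mesonic generators is invariant.

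## 1 Introduction

Brane brick models describe D1-branes at toric Calabi-Yau (CY) 4-folds [1,2]. Mass deformations between them were studied in [3] and related to polytope mutations in [4]. Carcamo, Franco, Ghim, Goulas and Seong [5] added examples with higher-order couplings. They observed that the deformation plaquettes share one extremal GLSM content, that the Sasaki-Einstein volume grows, and that the Hilbert series and number of generators are preserved. In each example the new toric theory is found by a change of variables tailored to that model.

More is known for CY 3-folds. Following [6,7], Cremonesi and Sá [8] deformed the superpotential along a zig-zag path, and gave a prescription for the final brane tiling when the path has length four. Higashitani and Nakajima [9] realized polygon mutations on dimer models using type I zig-zag paths. An extension to generalized toric polygons was proposed in [10]. We know of no general result for 4-folds.

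We prove the following.

- **Classification (Theorem 1).** Up to field redefinitions, a relevant deformation of fixed charge that preserves the mesonic branch is a combination of wall deformations. It requires an edge with more than two lattice points. For such deformations this answers a question posed in [3].
- **Toric limit (Theorem 4).** The edge mutations that preserve the volume of the toric diagram turn parallel segments of lengths $(a,b)$ into segments of lengths $(a-1,b+1)$. If $b=0$, then *every* toric phase, deformed along *any* wall, is isomorphic to a toric phase of the mutated geometry. If $b\ge1$, the limit is a toric phase exactly when the wall is disjoint from the opposite walls.
- **Relevance (Theorem 5).** The deformation is relevant exactly when $a>b$. The Sasaki-Einstein volume grows exactly when $a\ge b+2$.

The plaquette contents reported in [5] all correspond to $b=0$. This implies that the extra terms called irrelevant in Section 7 of [5] should be removable, and we remove them explicitly.

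Our family of algebras lifts Ilten's pencil [11] for the mutations of [12] from the geometry to the quiver. Its description by binary forms adapts the construction of [13]. For $n=3$, walls are zig-zag paths and our rule is the zig-zag deformation of [8].

Section 2 fixes the framework and Section 3 classifies deformations. Section 4 solves the deformed theory and Section 5 determines its limit. Section 6 treats volumes and generators, Section 7 gives examples, and Section 8 concludes.

## 2 Brane Brick Models and Toric Phases

Let $N\cong\mathbb Z^n$, $n\ge3$, have dual lattice $M$. A toric diagram is an $(n-1)$-dimensional lattice polytope $P$ in a hyperplane $\langle\kappa,\cdot\rangle=1$, with $\kappa\in M$. Let $V$ be its vertex set, $\sigma$ the cone over it, and $R=\mathbb C[\sigma^\vee\cap M]$. Pairing with the vertices embeds $M$ in $\mathbb Z^V$ and sends $\kappa$ to $\mathbf 1=(1,\dots,1)$.

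Take a nonempty $M$-invariant set of *nodes* $\mathcal I\subset\mathbb Z^V$ with finitely many orbits. Put $\mathrm{Hom}(i,j)=\mathbb C$ if $i\le j$ componentwise, and $0$ otherwise. The *content* of this morphism is $j-i$, the exponent vector of the extremal GLSM fields. Dividing by $M$ gives an algebra $A$. We call it a **toric phase** if it is Cohen-Macaulay over $R$ and has finite global dimension, that is, if it is a toric non-commutative crepant resolution [14]. Consistent brane tilings give toric phases [15].

Write $A=\mathbb CQ/I$, with minimal generators $X$ (the chirals) and minimal binomial relations $r=\gamma^+-\gamma^-$. We call a brane brick model **consistent** if:

- its chirals and its $J$- and $E$-terms form such a presentation, with $n=4$;
- the contents of $J_\Lambda$ and $E_\Lambda$ add up to $\mathbf 1$;
- $\sum_\Lambda\mathrm{tr}(E_\Lambda J_\Lambda)=0$.

Let $\Pi_j=\mathrm{Hom}(-,j)$, and let $S_j$ and $S^i$ be the right and left simple modules. The space
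$$T_q(i,j)=\mathrm{Tor}_q(S_j,S^i)$$
counts the copies of $\Pi_i$ in the $q$-th term of the minimal resolution of $S_j$. A pair $i\ne j$ with $T_*(i,j)\neq0$ is called a *field*. For $n=4$, the degrees $q=1,2,3$ give the chirals, the Fermis with their conjugates, and the conjugate chirals.

We use three known facts.

**(CY)** A toric phase is a graded $n$-Calabi-Yau algebra [16,17]:
$$T_q(i,j)\cong T_{n-q}(j,i+\mathbf 1)^*,\qquad HH_q(A)_{\kappa+u}\cong HH^{n-q}(A)_u .$$
Hence every field has content between $0$ and $\mathbf 1$. Content $\mathbf 1$ occurs only for $q=n$, and $T_n$ occurs only in that content, with dimension one.

**(Faces)** Projecting $\mathcal I$ to the coordinates of a face of $P$ gives a toric phase of that face [18].

**(Local cohomology)** For any node set, $H^p_{\mathfrak m}(\Pi_j)$ at a node $\nu$ is the cohomology of the incidence complex of those faces of $P$ on whose vertices $j-\nu\ge0$ [19, §6.2]. So it depends only on the face lattice and on the signs of $j-\nu$. For $p=n$ it is $\mathbb C$ if $\nu\ge j+\mathbf 1$, and $0$ otherwise.

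We also use an elementary remark. Two nodes whose coordinates agree on a face have a common upper bound with the same coordinates on that face. To find one, add a large multiple of an element of $\sigma^\vee\cap M$ that vanishes exactly on the face.

## 3 Walls and Deformations of the $J$- and $E$-Terms

A *deformation of degree* $w\in M$ replaces each relation $r$, of content $\rho$, by $r+\mu\,\Delta r$. Here $\Delta r$ is a combination of paths with the same endpoints and content $\rho+w$. For $n=4$, this says that all new plaquettes have content $\mathbf 1+w$.

Since $\rho\le\mathbf 1$, a nonzero deformation has $w\ge-1$ on $P$. Let $\Phi$ be the face on which $w=-1$. It is nonempty if the deformation is relevant (see Section 6). It is also nonempty if there is a mass term, since otherwise the massive chiral would be decomposable. We assume $\Phi\neq\emptyset$.

If a path $\gamma$ contains all vertices of $\Phi$ in its content, $\gamma^w$ denotes a path with the same endpoints and with content shifted by $w$. It is unique modulo $I$.

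### 3.1 The Wall Rule

Suppose $\Phi=[x_0,x_1]$ is an edge, with $x_1=x_0+af$ and $f$ primitive. The *level* of a node is $d(i)=i_{x_1}-i_{x_0}$. The edge has $a$ **walls**, given by
$$c_k(i)=\Big\lfloor\frac{d(i)-k}{a}\Big\rfloor,\qquad k=0,\dots,a-1 .$$
Let $\omega_k(\gamma)$ be the number of chirals in $\gamma$ that lower $c_k$. The deformation along wall $k$ is
$$\boxed{\ \Delta r=\big(\omega_k(\gamma^-)-\omega_k(\gamma^+)\big)\,\gamma^w\ }\tag{3.1}$$
The coefficient is nonzero only when one monomial crosses the wall and returns while the other does not. Then $\rho$ contains $x_0$ and $x_1$, so $\gamma^w$ exists.

### 3.2 Classification

Call a deformation **geometric** if a generic point of the abelian mesonic branch survives to first order in $\mu$. Write the deformed solution as $X\,(1+\mu h(X)\chi^w)$, where $\chi^w$ is the character of degree $w$, and extend $h$ additively to paths. The condition becomes
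$$\Delta r\equiv\big(h(\gamma^-)-h(\gamma^+)\big)\gamma^w \pmod I\quad\text{for some function }h\text{ on the chirals}.\tag{3.2}$$
It is understood that $h(\gamma^+)=h(\gamma^-)$ whenever $\gamma^w$ does not exist.

**Theorem 1.** *After a redefinition of the chirals, a geometric deformation generates the same ideal as a linear combination of the deformations (3.1). It is trivial unless $\Phi$ is an edge of length $a\ge2$.*

*Proof.* Two kinds of $h$ are trivial.

- A function that respects all relations does not contribute to (3.2).
- A function supported on chirals containing all of $\Phi$ is removed by $X\to X+\mu h(X)X^w$. This substitution is exactly linear in $\mu$, because each monomial contains at most one such chiral.

Terms of $\Delta r$ lying in $I$ are also harmless. They have no $\Phi$-content, so they are combinations of undeformed relations.

Fix $v\in\Phi$. All relations without $v$ are respected by $h$. So $h$ defines an additive function on the pairs $i\le j$ with $i_v=j_v$. Each level set of $i_v$ is directed, and hence
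$$h(i,j)=H_v(j)-H_v(i)$$
on these pairs, for some function $H_v$ on $\mathcal I$. Define $H_v$ on one level set, and extend it periodically by a $u_0\in M$ with $\langle u_0,v\rangle=1$. Then $H_v(i+u)-H_v(i)$ is independent of $i$ for every $u\in M$. The differences of $H_v$ therefore define a function on the chirals that respects all relations.

Subtract this function for one vertex $v_0\in\Phi$, so that $H_{v_0}=0$. Two nodes with equal $\Phi$-coordinates have a common upper bound with those coordinates, so each $H_v$ takes the same value on them. Thus $h$ descends to the projected node set $\mathcal I_\Phi$, where it is defined on the pairs that share a coordinate.

- If $\Phi$ is a vertex, $h$ is now supported on chirals containing $\Phi$, so it is trivial.
- If $\dim\Phi\ge2$, then (Faces) and (CY) show that no chiral or minimal relation of $\mathcal I_\Phi$ contains all of $\Phi$. So the descended function extends additively to all pairs. Subtracting its pullback leaves a function supported on chirals containing $\Phi$.
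- If $\Phi=[x_0,x_1]$, take $v_0=x_0$. Then $h$ vanishes on chirals without $x_0$. On chirals with $x_0$ but not $x_1$, it depends only on the initial level modulo $a$. So $h$ equals $\sum_k\mu_k\omega_k$ up to a function supported on chirals containing $\Phi$.

Finally, $\sum_k\omega_k$ differs from the $x_0$-content only on chirals containing $\Phi$. It is therefore trivial, which settles $a=1$. ∎

The geometric hypothesis cannot be dropped. For $\mathbb C^4$, the mass term $[X,Y]\to[X,Y]+\mu Z$ forces $Z=0$ in the abelian theory, and the toric diagram has no collinear points.

## 4 The Deformed Theory

### 4.1 Mutations of Type $(a,b)$

Let $w=-1$ on the edge $[x_0,x_1]$ and $w\ge0$ on all other vertices. The mutated diagram $P'$ is obtained by replacing $x_1$ with $x_1-f$ and adding the points $v+\langle w,v\rangle f$ for $\langle w,v\rangle>0$. Deformations keep the number of gauge groups, which is counted by the volume of the toric diagram [3]. The following lemma therefore selects the mutations of interest.

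**Lemma 2.** *$P$ and $P'$ have the same volume if and only if the vertices with $w>0$ form a segment $[y_0,y_1]$ at height $w=1$, with $y_1=y_0+bf$ and $b\ge0$.*

*Proof.* Let $\pi$ be the projection along $f$. The length of each fiber changes by $w$, so the volume changes by $\int_{\pi(P)}w$. The part of $\pi(P)$ with $w\le0$ is a pyramid of height $1$. If $w$ takes positive values, the part with $w\ge0$ contains a pyramid of height at least $1$ over the same base. The integral vanishes exactly when that part is itself a pyramid of height $1$. ∎

From now on $(P,w)$ is of this *type* $(a,b)$, with $a\ge2$. The vertices with $w=0$ are called *horizontal*. When $b=0$ we list the coordinate $y_0=y_1$ twice.

The diagram $P'$ has segments of lengths $(a-1,b+1)$. It has the same horizontal vertices as $P$, since the slice $w=0$ and the midsegment of the two segments are unchanged.

For $u\in M_{\mathbb R}$, let $m$ be its class modulo $w$, and set
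$$t=\langle u,f\rangle,\quad \alpha=\min_\epsilon\langle u,x_\epsilon\rangle,\quad \beta=\min_\epsilon\langle u,y_\epsilon\rangle,\quad L=\alpha+\beta,\quad s=\tfrac12(\beta-\alpha).$$
The function $L$ depends only on $m$ and is the same for $P$ and $P'$. In the piecewise linear coordinates $(m,s)$, which have unit Jacobian, both dual cones become
$$\{\,m\in C,\ |s|\le L/2\,\},\tag{4.1}$$
where $C$ is cut out by $L\ge0$ and the horizontal inequalities.

Suppose $b\ge1$. The inequality of $x_0$ is tight when $s=L/2$ and $t\ge0$, and that of $x_1$ when $s=L/2$ and $t\le0$. The same holds for $y_0,y_1$ with $s=-L/2$. Hence **$P$ and $P'$ have the same face lattice, and it is symmetric under $x_\epsilon\leftrightarrow y_\epsilon$.**

### 4.2 Binary Forms

Fix a wall $c=c_k$ and write $\omega=\omega_k$. Put $d'(i)=i_{y_1}-i_{y_0}$ and $e(i)=i_{x_0}+i_{y_0}$, and let $|i|$ be the sum of all coordinates. These functions descend to $\mathcal J=\mathcal I/\mathbb Zw$, as do $c$, $d$ and the horizontal coordinates. For a pair of nodes write $\delta c=c(j)-c(i)$, and so on. Let $x_-=\max(0,-x)$.

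For a nonzero linear form $\ell(z,z')$, define a category on $\mathcal J$. If some horizontal coordinate of $j-i$ is negative, $\mathrm{Hom}_\ell(i,j)=0$. Otherwise
$$\mathrm{Hom}_\ell(i,j)=\Big\{\text{forms of degree }\delta e\text{ divisible by }\ z^{(\delta d-\delta c)_-}\,z'^{\,(\delta d')_-}\,\ell^{(\delta c)_-}\Big\}.\tag{4.2}$$
Composition is multiplication, which is well defined because $(x+y)_-\le x_-+y_-$. The dimensions do not depend on $\ell$, and $|\cdot|$ increases strictly along nonzero morphisms between distinct nodes.

Dividing by $M/\mathbb Zw$ gives algebras
$$A_\mu\ \ \text{for }\ell=z+\mu z',\qquad A_\infty\ \ \text{for }\ell=z'.$$
The numbers $\delta c$ and $\delta d-\delta c$ never have opposite signs. So sending content $\rho$ to $z^{\rho_{x_0}}z'^{\rho_{y_0}}$ identifies $A$ with $A_0$.

**Proposition 3.** *$A_\mu=\mathbb CQ/(r+\mu\Delta r)$, with $\Delta r$ given by (3.1). For a consistent brane brick model, the $\Delta r$ can be chosen within their classes modulo $I$ so that $\sum\mathrm{tr}(EJ)=0$ holds exactly for all $\mu$.*

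*Proof.* Send a path $\gamma$ of content $\rho$ to
$$\varphi_\mu(\gamma)=\ell^{\,\omega(\gamma)}z^{\rho_{x_0}-\omega(\gamma)}z'^{\,\rho_{y_0}}.$$
This is multiplicative and lands in (4.2). If $\omega(\gamma^+)=\omega(\gamma^-)$, then $\varphi_\mu(r)=0$. Otherwise $\rho_{x_0}=1$, and
$$\varphi_\mu(r)=\big(\omega(\gamma^+)-\omega(\gamma^-)\big)\,\mu\, z'^{\,\rho_{y_0}+1}=-\mu\,\varphi_\mu(\Delta r).$$
Each $\varphi_\mu(\gamma)$ equals $\varphi_0(\gamma)$ plus terms of higher order in $z'$, so $\varphi_\mu$ is onto. In the same filtration, the leading term of $r+\mu\Delta r$ is $r$. The quotient by the deformed relations therefore has at most the dimension of $A_0$ between any two nodes of $\mathcal J$. Hence it equals $A_\mu$.

*The trace condition.* Label the $J$- and $E$-terms by $r_\alpha$, with $\alpha\mapsto\bar\alpha$ exchanging $J$ and $E$. No path has content $\mathbf 1+2w$, so the term of order $\mu^2$ vanishes. The term of order $\mu$ is
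$$\Theta=\sum_\alpha\mathrm{tr}(r_{\bar\alpha}\Delta r_\alpha).$$
It suffices to show $\Theta\in\mathrm{tr}(I^2)$. In that case $\Theta=\sum\mathrm{tr}(r_{\bar\alpha}g_\alpha)$ with $g_\alpha\in I$, and we replace $\Delta r_\alpha$ by $\Delta r_\alpha-g_\alpha$.

Write $\partial_Xr\circ g$ for the cyclic derivative of $\mathrm{tr}(rg)$ acting on $r$ only. The undeformed trace condition gives $\sum\partial_Xr_{\bar\alpha}\circ r_\alpha=0$. Apply $\varphi_\mu$, divide by $\mu$, and let $\mu\to0$. This shows that $\partial_X\Theta\in I$.

Since $\sum_X[X,\partial_X\Theta]=0$, these derivatives define a class of degree $\kappa+w$ in $H_1(A,I/I^2)$. The bimodule $I/I^2$ is a second syzygy of $A$, so by (CY) the class lies in
$$HH_3(A)_{\kappa+w}\cong HH^1(A)_w .$$

This group vanishes. A derivation of degree $w$ multiplies the shifted morphism $(i,j+w)$ by an additive function of $(i,j)$, which has the form $H(j)-H(i)$. That function is zero when $i_{x_0}=j_{x_0}$ or $i_{x_1}=j_{x_1}$. Taking common upper bounds shows that $H$ depends only on $i_{x_0}$, and also only on $i_{x_1}$. Two consecutive levels occur, and translation by $w$ realizes every value of $i_{x_0}$ on each of them. So $H$ is constant.

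It follows that $\partial_X\Theta\equiv\sum\partial_Xr_\alpha\circ g'_\alpha$ modulo $I^2$, with $g'_\alpha\in I$. Euler's identity then gives
$$|\kappa+w|\,\Theta=\sum_X|X|\,\mathrm{tr}(X\partial_X\Theta)\equiv\sum_\alpha|r_\alpha|\,\mathrm{tr}(r_\alpha g'_\alpha)\equiv0\pmod{\mathrm{tr}(I^2)}.\qquad∎$$

The mesonic ring $R_\ell$ has a simple form. With $F=z^{a-1}z'^{\,b}\ell$,
$$(R_\ell)_m=\{\text{forms of degree }e(m)\text{ divisible by }F^{\,t_-}\}\tag{4.3}$$
if $m$ satisfies the horizontal inequalities, and $(R_\ell)_m=0$ otherwise.

## 5 The Toric Limit

The walls of $[y_0,y_1]$ are detected by $d'$. Call the wall $c$ **clean** if, in the undeformed theory,

- **(C1)** $\delta c\cdot\delta d'\ge0$ for all pairs of nodes;
- **(C2)** no field has both $\delta c\neq0$ and $\delta d'\neq0$.

The first condition says that $c$ does not cross an opposite wall, and the second that it shares no field with one. Both are finite checks: (C1) holds when $c-c'$ takes at most two consecutive values for each opposite wall $c'$. Both are automatic for $b=0$.

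**Theorem 4.** *Let $A$ be any toric phase of type $(a,b)$, with $a\ge2$ and $n\ge3$, and let $c$ be any wall.*

1. *$A_\mu$ has global dimension $n$ for every $\mu\in\mathbb C$.*
2. *If $b=0$, then $A_\mu\cong A_\infty$ for all $\mu\ne0$, and $A_\infty$ is a toric phase of $P'$.*
3. *If $b\ge1$, then $A_\infty$ is a toric phase of $P'$ if and only if $c$ is clean. For $\mu\neq0$, no isomorphism $A_\mu\cong A_\infty$ preserves the unbroken charges.*

The difficulty in part 3 is that finite global dimension is generally lost under degeneration.

### 5.1 Parts 1 and 2

**Semicontinuity.** The space $T^\ell_*(i,j)$ is the homology of a finite bar complex, whose differential is polynomial in $\ell$. Rescaling $z'$ identifies all $A_\mu$ with $\mu\ne0$. For these $\mu$, therefore,
$$\dim T^\mu_q\le\min(\dim T^0_q,\ \dim T^\infty_q).$$
By (CY), $T^0_*(i,i+\kappa)$ is one-dimensional and lies in degree $n$. The Euler characteristic is constant, so $T_n(i,i+\kappa)\ne0$ for $A_\mu$, and hence for $A_\infty$. This proves part 1.

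**The limit is toric.** Define $\Psi(i)$ by subtracting $c(i)$ from $i_{x_1}$ and adding it to $i_{y_1}$. This map is $M$-equivariant for $P'$. The algebra of the node set $\Psi(\mathcal I)$ has the divisibility factor
$$z^{(\delta d-\delta c)_-}z'^{\,(\delta d'+\delta c)_-}.\tag{5.1}$$
Under (C1), $\Psi$ is injective and (5.1) agrees with (4.2) for $\ell=z'$. So $A_\infty$ is the algebra of $\Psi(\mathcal I)$.

**Global dimension at most $n$ suffices.** This is the standard argument for homologically homogeneous rings [20]. Let $p$ be the depth of $A_\infty$. The Artinian module $H^p_{\mathfrak m}(A_\infty)$ contains some $S_j$. Choose $i$ with $T_n(i,j)\ne0$. We have
$$R\Gamma_{\mathfrak m}(A_\infty)\otimes^LS^i\cong S^i .$$
The left side has lowest cohomology $\mathrm{Tor}_n(H^p_{\mathfrak m}(A_\infty),S^i)$ in degree $p-n$. This is nonzero because $\mathrm{Tor}_n$ is left exact. Hence $p=n$, and $A_\infty$ is Cohen-Macaulay.

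For $b=0$, the substitution $z'\mapsto(z'-z)/\mu$ fixes $z$ and sends $\ell$ to $z'$. By (4.2) it is an isomorphism $A_\mu\cong A_\infty$. Part 2 follows.

### 5.2 Necessity of the Condition

Let $b\ge1$. Suppose (C1) fails for $(i,j)$. Then $\bigoplus_m\mathrm{Hom}_{z'}(i,j+m)$ is a proper submodule of the divisorial module defined by (5.1). The two agree for large $|t|$, so a power of every monomial with $t\neq0$ kills the quotient. No facet of the dual cone lies in $t=0$, so the quotient is supported in codimension at least two. Thus $A_\infty$ is not reflexive, and hence not Cohen-Macaulay.

Suppose (C1) holds but a field $(i,j)$ violates (C2). Its content consists of horizontal vertices together with either $x_0y_0$ or $x_1y_1$. No other translate of this content by $\mathbb Zw$ is nonnegative. So $c$ is monotone along every chain from $i$ to $j$, and the bar complex does not depend on $\ell$. The field therefore survives in $A_\infty$, where it changes $d'+c$ by $\pm2$. By (CY) this cannot happen in a toric phase.

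For the last claim of part 3, take $m$ with $t=1$ and $(R_\ell)_m\neq0$. For large $p$, the product $(R_\ell)_m(R_\ell)_{p\kappa-m}$ consists of all multiples of $F$ in $(R_\ell)_{p\kappa}$. A graded isomorphism must therefore match the zeros of $F$ on $\mathbb P^1=\mathrm{Proj}\bigoplus_p(R_\ell)_{p\kappa}$. There are three distinct zeros for $A_\mu$ and two for $A_\infty$.

### 5.3 Sufficiency of the Condition

Let $b\ge1$ and let $c$ be clean. A *lift* $W$ of the wall separates $\{c<p\}$ from $\{c\ge p\}$. The fibers of $c$ are called *slabs*.

By (C1), the values of $d'$ to the left of $W$ are at most those to its right. Some chiral crosses $W$, so by (C2) the two sides share one value $D$. Let $\Sigma^-$ and $\Sigma^+$ consist of the nodes with $d'=D$ on the levels immediately left and right of $W$. We call them the *banks* of $W$. Every field of $A_0$ that crosses $W$ joins its two banks. Since $a\ge2$, all banks are disjoint.

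For a set of nodes $B$, let $\mathrm{Ind}_B$ denote derived induction from the full subcategory on $B$. Let $Y$ be a complex of right modules on whose support $|\cdot|$ is bounded above. Resolving $S^\nu$ minimally shows that
$$Y\otimes^LS^\nu\ \text{ has a finite filtration with pieces }\ Y(\nu')\otimes T_*(\nu,\nu').\tag{5.2}$$
Descending induction on $|\nu|$ gives the following.

> **Propagation.** Suppose $Y$ is acyclic on $B$, that $Y\otimes^LS^\nu=0$ for all $\nu\in U$, and that fields starting in $U$ end in $U\cup B$. Then $Y$ is acyclic on $U$.

**Step 1. For every $\ell$, each field crossing $W$ joins its banks.**

Let $\Sigma$ be either bank. Let $U_1,U_2$, in either order, be the remaining nodes on the two sides of $W$. For $j\in U_2$ set
$$Y_j=\mathrm{cone}\big(\mathrm{Ind}_\Sigma(\Pi_j|_\Sigma)\to\Pi_j\big).$$
It is acyclic on $\Sigma$, satisfies $Y_j(j)=\mathbb C$, and has $Y_j\otimes^LS^\nu=0$ for $\nu\notin\Sigma\cup\{j\}$. For $\ell=z$, propagation shows that $Y_j$ is acyclic on $U_1$.

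For $i\in U_1$, the complex $Y_j(i)$ is built from chains $i\to\Sigma\to\dots\to\Sigma\to j$. Along these chains $c$ is monotone, so the complex is independent of $\ell$. Hence $Y_j$ is acyclic on $U_1$ for every $\ell$.

Now suppose $T^\ell_*(i,j)\neq0$ for some $i\in U_1$, and choose such a $j\in U_2$ with $|j|$ minimal. In (5.2) only the piece $\nu'=j$ survives, so $Y_j\otimes^LS^i\neq0$. This is a contradiction. Applying the result to both banks proves the step.

**Step 2. $T^\ell_*(i,j)$ is independent of $\ell$ unless $i$ and $j$ lie in the same bank.**

Let $B$ contain $i$ and $j$. Suppose its complement is $U_1\sqcup U_2$, with no field joining $U_1$ to $U_2$, $U_1$ to $j$, or $U_2$ to $i$. Then $T_*(i,j)$ can be computed inside $B$. Indeed, the cone of $\mathrm{Ind}_BS_j\to S_j$ is acyclic on $B$, hence on $U_1$ by propagation. By (5.2) its derived tensor product with $S^i$ vanishes.

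Suppose $i$ and $j$ lie in different slabs. By Step 1 we may assume that they lie in the two banks of one lift. Take $B=\Sigma^-\cup\Sigma^+$, with $U_1,U_2$ the remainders of the two sides. On $B$, the only factor in (4.2) is a power of $\ell$. A linear change of $(z,z')$ therefore identifies these categories for all $\ell$.

Suppose $i$ and $j$ lie in one slab but not in one bank. Take $B$ to be that slab, whose category does not involve $\ell$. The complement has a left and a right half, with no field between them. Neither half has fields to both $i$ and $j$. So each half can be assigned to $U_1$ or $U_2$ as required.

**Step 3. $A_\infty$ has finite global dimension.**

If $j$ lies in no bank, Step 2 shows that $S_j$ has projective dimension $n$. Let $j$ lie in a bank $\Sigma$, and let $F_\bullet$ be the minimal resolution of $S_j$ over $A_\infty$. By Step 2 and (CY), the terms $F_q$ with $q\ge n$ involve only projectives $\Pi_i$ with $i\in\Sigma$.

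Morphisms inside $\Sigma$ do not depend on $\ell$, so the tail $(F_q)_{q\ge n}$ defines a complex for every $\ell$. Its value at any node depends on $\ell$ only through an overall factor $\ell^{(\delta c)_-}$. The tail is therefore also a minimal projective resolution over $A_0$. Since $A_0$ has global dimension $n$, the tail is finite.

**Step 4. The resolution has length $n$.**

Suppose its length is $q>n$. Work with the nodes $\Psi(\mathcal I)$. Choose a summand $\Pi_i$ of $F_q$, so that $i\in\Sigma$, and put $\nu=i+\kappa\in\Sigma$.

We claim that $H^p_{\mathfrak m}(\Pi_{i'})(\nu)=0$ for $p<n$ and every summand $\Pi_{i'}$ of $F_\bullet$. There are two cases.

- If $i'$ lies in the slab of $\Sigma$, then $\Psi(i')-\Psi(\nu)=i'-\nu$.
- Otherwise $i'$ lies in the opposite bank. In the coordinates $(x_0,x_1,y_0,y_1)$, the difference $\Psi(i')-\Psi(\nu)$ is then $(\alpha,\alpha,\beta,\beta\pm1)$ for some integers $\alpha,\beta$. The difference $i'+(\alpha-\beta)w-\nu$ is $(\beta,\beta\pm1,\alpha,\alpha)$, with the same horizontal part.

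In both cases the signs are those of a pair of nodes of $A$, up to the symmetry $x_\epsilon\leftrightarrow y_\epsilon$ of the common face lattice. Since $A$ is Cohen-Macaulay, the claim follows from (Local cohomology).

Consequently the homology of $H^n_{\mathfrak m}(F_\bullet)(\nu)$ in degree $q$ is $H^{n-q}_{\mathfrak m}(S_j)(\nu)=0$. On the other hand, $H^n_{\mathfrak m}(\Pi_i)(\nu)=\mathbb C$. By minimality, $\Pi_i$ maps only to summands $\Pi_{i'}$ with $i'$ strictly above $i$, and for these $H^n_{\mathfrak m}(\Pi_{i'})(\nu)=0$. As $F_q$ is the last term, this gives a nonzero homology class in degree $q$, a contradiction.

So $A_\infty$ has global dimension $n$, and by Section 5.1 it is a toric phase of $P'$. This completes the proof of Theorem 4. ∎

## 6 Volumes, Hilbert Series and Generators

### 6.1 Relevance of the Deformation

Up to a universal constant, the Sasaki-Einstein volume $\mathrm{Vol}(P)$ is the minimum of $\int_{\sigma^\vee}e^{-\langle u,\xi\rangle}du$ over $\langle\kappa,\xi\rangle=1$. The minimizer $\xi_*$ is unique and lies in the interior of $\sigma$ [21].

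The divisor-volume prescription of [5] assigns dimensions $\Delta_v$ to the vertices, and these satisfy $\sum_v\Delta_v\,v=2\xi_*$ [21]. A deformation of degree $w$ thus has dimension
$$\Delta=2+2\langle w,\xi_*\rangle .$$
As in [5], we call it relevant when $\Delta<2$.

**Theorem 5.** *For a mutation of type $(a,b)$, in any dimension:*

1. *The deformation is relevant for $a>b$, marginal for $a=b$, and irrelevant for $a<b$.*
2. *$\mathrm{Vol}(P')-\mathrm{Vol}(P)$ has the sign of $a-b-1$.*
3. *The reverse deformation of $P'$, of degree $-w$, is irrelevant for $a>b+2$, marginal for $a=b+2$, and relevant otherwise.*

*Proof.* Let $\bar x,\bar y$ be the midpoints of the two segments. Write
$$\xi=\zeta+\eta\,\tfrac12(\bar y-\bar x),\qquad \langle w,\zeta\rangle=0,\quad\langle\kappa,\zeta\rangle=1,$$
so that $\eta=\langle w,\xi\rangle$. With $q=a-b$,
$$\langle u,\xi\rangle=\langle m,\zeta\rangle+\eta s-\tfrac14\eta q|t| .$$
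Integrating over $s$ in (4.1) gives the volume function
$$U_q(\zeta,\eta)=\int_Ce^{-\langle m,\zeta\rangle}\;e^{\eta q|t|/4}\;\frac{2\sinh(\eta L/2)}{\eta}\,dm .$$
The volume function of $P'$ is $U_{q-2}$. Also $U_{-q}(\zeta,\eta)=U_q(\zeta,-\eta)$.

For $q=0$, uniqueness of the minimizer gives $\eta_*=0$. For $q>0$, reversing a positive $\eta$ lowers $U_q$, and $\partial_\eta U_q>0$ at $\eta=0$. Hence $\eta_*<0$. Together with the symmetry in $q$, this proves parts 1 and 3.

Let $0\le q'<q$, and evaluate $U_q$ at the minimizer of $U_{q'}$. If $\eta<0$ there, then $U_q<U_{q'}$. If $\eta=0$, the two values agree, but the point does not minimize $U_q$. So $\min U_q$ is a strictly decreasing function of $|q|$. Comparing $|q-2|$ with $|q|$ proves part 2. ∎

For $a=b+1$ the deformation is relevant, yet the two toric volumes are equal and the reverse deformation is relevant too. In this case the toric limit is not an attractive endpoint. A relevant deformation between toric theories therefore need not increase the toric volume.

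### 6.2 Mesonic Generators

By (4.2), the Hilbert series of paths between any two gauge groups is independent of $\ell$, even when refined by all $n-1$ unbroken charges. For closed paths this is the known invariance of [12,4]. The invariance of the number of generators was observed in examples in [4,5].

**Proposition 6.** *In each degree $m$, the number of minimal generators of $R_\ell$ is independent of $\ell$.*

*Proof.* Let $m=m_1+m_2$, with $m_1,m_2\ne0$ and both graded pieces nonzero. By (4.3), their product consists of all forms of degree $e(m)$ divisible by $F^{(t_1)_-+(t_2)_-}$. As the decomposition varies, these subspaces are nested. Their sum is the one with the smallest exponent, and its dimension does not depend on $\ell$. ∎

This fails for general mutations. The geometries $\mathbb C^3/\mathbb Z_3\times\mathbb C$ and $\mathbb C^3/\mathbb Z_6(1,1,4)\times\mathbb C$ are related by the mutation $\mathbb P^2\to\mathbb P(1,1,4)$, but have $11$ and $12$ generators.

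## 7 Examples

### 7.1 From $\mathrm{SPP}\times\mathbb C$ to $D_3$

We use the notation of [5]. The edge is $[p_1,p_2]$ and $y_0=y_1=p_5$, so the type is $(2,0)$. One wall is crossed exactly by $X_{12}$ and $X_{21}$. In three $J$-terms, only one of the two monomials makes a round trip across it. Rule (3.1) gives
$$\Delta J(\Lambda_{11})=\Phi_{11},\qquad \Delta J(\Lambda_{32})=-\Phi_{22}X_{23},\qquad \Delta J(\Lambda_{23})=-\Phi_{33}X_{32}.$$
These are the terms used in [5], including the signs.

### 7.2 Removing the Extra Terms

The deformation in Section 7 of [5] has content $p_3p_4^2p_5p_6$, so $b=0$. Its final $J$-terms contain non-toric terms proportional to $\varepsilon=1/\mu$, which are discarded there as irrelevant. Theorem 4 predicts that they can be removed exactly. The required substitution is
$$\begin{aligned}
X_{24}&\to X_{24}-\varepsilon X_{21}X_{14},& X_{10,12}&\to X_{10,12}-\varepsilon X_{10,9}X_{9,12},\\
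X_{52}&\to X_{52}-\varepsilon X_{56}X_{62},& X_{13,10}&\to X_{13,10}-\varepsilon X_{13,14}X_{14,10},\\
X_{76}&\to X_{76}-\varepsilon X_{75}X_{56},& X_{15,14}&\to X_{15,14}-\varepsilon X_{15,13}X_{13,14}.
\end{aligned}$$
We take the extra term of $\Lambda_{12,11}$ with a minus sign, as follows from the expression for $X_{11,9}$ in [5].

Write $J[ij]$ for the $J$-term of $\Lambda_{ij}$, suppressing superscripts. The terms $J[27]$, $J[45]$, $J[10,15]$ and $J[12,13]$ are invariant. The extra terms cancel in $J[87]$, $J[16,15]$, $J[43]$, $J[12,11]$, $J[3,10]$ and $J[6,16]$. The remaining non-toric pieces are
$$\begin{aligned}
J[29]&:\ \varepsilon X_{9,12}J[2,12],& J[1,12]&:\ \varepsilon J[2,12]X_{21},\\
J[7,13]&:\ \varepsilon X_{13,14}J[7,14],& J[6,10]&:\ \varepsilon J[5,10]X_{56},\\
J[5,14]&:\ \varepsilon\big(J[7,14]X_{75}+X_{14,10}J[5,10]\big).
\end{aligned}$$
The $E$-terms of $\Lambda_{2,12}$, $\Lambda_{7,14}$ and $\Lambda_{5,10}$ change by the transposed combinations, with opposite sign. A triangular redefinition of the Fermis absorbs all of these. The deformed theory is thus exactly toric at finite $\mu$. This check does not use the consistency hypothesis.

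### 7.3 Clean and Crossing Walls

For the generalized conifolds $uv=z^az'^{\,b}$ times $\mathbb C$, the quiver is a necklace and every wall is clean. The deformed geometry is
$$uv=z^{a-1}(z+\mu z')\,z'^{\,b}.$$
For $a\ge b+3$ and $b\ge1$, the difference from the toric limit is irrelevant and cannot be removed by a charge-preserving redefinition. The case $(a,b)=(2,1)$ is a relevant deformation with equal toric volumes.

For a wall that is not clean, take the phase of $F_0$ with nodes $\mathcal O,\mathcal O(1,0),\mathcal O(0,1),\mathcal O(1,1)$. It has type $(1,1)$, and the middle pair of nodes has $\delta d=-\delta d'=\pm1$. Orbifold by $\mathbb Z_2$ so as to double both segments, and multiply by $\mathbb C$. The resulting toric phase has type $(2,2)$, and both of its walls violate (C1). Neither limit is a toric phase.

## 8 Conclusions

We summarize what has been established.

- Geometric relevant deformations of fixed degree are combinations of wall deformations, given by (3.1).
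- For mutations of type $(a,b)$, the deformed algebra is (4.2), and the deformation is compatible with the trace condition.
- The limit is a toric phase exactly for clean walls. For $b=0$ this covers every phase and every wall, and no limit is needed. For brane tilings, there is no restriction on the length of the zig-zag path.
- The integer $a-b$ controls relevance and volume growth, and the number of mesonic generators is invariant.

These statements have a definite scope. Consistency, as defined in Section 2, is a hypothesis on the initial model, and we have not verified it for each model in the literature. The limit is a toric phase in the algebraic sense of that section; we have not constructed its tessellation of $\mathbb T^3$. Relevance refers to the geometric prescription of [5], which we have not derived from $2d$ dynamics. Theorem 4 moves one wall at a time. We leave open the question in [5] of whether every such deformation becomes a mass deformation in some toric phase.
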